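\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Bic}{\operatorname{Bic}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\ZZ}{\mathbb{Z}}
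\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}

\title[Bicyclic units and the Whitehead group]{Bicyclic units, the commutator subgroup and the Whitehead group of an integral group ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group $G$, let $V$ be the group of normalized units of $\ZZ G$. We prove that if $G$ is a non-abelian simple group, then the bicyclic units generate exactly the commutator subgroup $V'$, this subgroup is perfect, and $V/V'$ is the Whitehead group of $G$. For all $n\geqslant 5$ we prove that the trivial and the bicyclic units generate the whole unit group of $\ZZ S_n$. For these groups, generation had been established only up to an unspecified finite index. Both results are cases of theorems on finite groups with a perfect normal subgroup, which identify the abelianization of a relative unit group with a relative $K_1$-group.
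\end{abstract}

\maketitle

\section{Introduction}

By a classical lemma of J.~H.~C.~Whitehead, the commutator subgroup of the stable general linear group $\GL(\Lambda)$ of a ring $\Lambda$ is perfect and is generated by the elementary matrices. The quotient is $K_1(\Lambda)$. This article is concerned with the same assertions for matrices of size one over the integral group ring of a finite group $G$.

Write $V=\V(\ZZ G)$ for the group of units of augmentation $1$, so that $\U(\ZZ G)=\pm V$. The ring $\ZZ G$ has no idempotents other than $0$ and $1$, and hence contains no elementary matrices. Their customary substitutes are the \emph{bicyclic units}
\[
b(g,h)=1+(1-h)g\widetilde h\qquad (g,h\in G),
\]
where $\widetilde h$ is the sum of the elements of $\langle h\rangle$. Let $\Bic(G)$ be the group they generate. Whitehead's lemma suggests two questions.
\begin{enumerate}
\item[(W1)] Is the natural map $V/V'\to K_1(\ZZ G)/\{\pm1\}$ an isomorphism?
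\item[(W2)] Is $V'=\Bic(G)$?
\end{enumerate}
A positive answer to (W1) determines $V/V'$ in terms of the Whitehead group $\Wh(G)=K_1(\ZZ G)/\pm G$, for which there is a well developed theory \cite{Oli88}. Positive answers to both give generators of the full unit group.

The systematic study of $V/V'$ was begun by B\"achle, Maheshwary and Margolis \cite{BMM21}. They compared its rank with that of the center of $V$ and its torsion with that of $G$. They bounded the orders of bicyclic units in $V/V'$, and they treated dihedral groups and groups of small order. Their examples show that (W1) and (W2) both fail for $S_3$ and $D_8$. Janssens, Jespers and Schnabel \cite{JJS} obtained further results for several families of $2$-groups. The surjectivity of the map in (W1) was investigated by Magurn, Oliver and Vaserstein \cite{MOV83}.

The general results on generators are all up to finite index. Bass \cite{Bas66} showed that the units now named after him generate a subgroup of finite index in $K_1(\ZZ G)$. Ritter and Sehgal \cite{RS91a,RS91b} proved that Bass and bicyclic units generate a subgroup of finite index in $V$ for many nilpotent groups and for the symmetric groups. Jespers and Leal \cite{JL93}, using also the units $1+\widetilde hg(1-h)$, extended this to all $G$ with no non-abelian fixed point free quotient and no exceptional component in $\QQ G$. See \cite[Chapters 11 and 12]{JdR16} for an account, and \cite{JJS} for progress on exceptional components. These theorems do not determine the index, and to estimate it is \cite[Problem 18]{Seh93}. Trivial and bicyclic units are known to generate $V$ for a few small groups, such as $S_3$, $D_8$, $D_{12}$ and $D_8\times C_2$ \cite{JP92,Jes95}. We know of no non-solvable group for which generators of $V$ had been given.

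Our first result answers both questions for all non-abelian simple groups.

\begin{maintheorem}\label{theo:simple}
Let $G$ be a finite non-abelian simple group and let $V=\V(\ZZ G)$. Then
\[
\Bic(G)=V'=V''\qquad\text{and}\qquad V/V'\cong \Wh(G),
\]
the isomorphism being induced by the natural map.
\end{maintheorem}

Thus a set of units generates $V$ together with the bicyclic units if and only if it generates $\Wh(G)$. For these groups the index in Sehgal's problem is exactly the index of the group generated by the Bass units in the abelian group $\Wh(G)$. The lower central series of $V$, which was one motivation for \cite{BMM21} (see also \cite{Mah}), stops at $V'$.

For the symmetric groups no further generators are needed.

\begin{maintheorem}\label{theo:Sn}
Let $n\geqslant5$ and let $V=\V(\ZZ S_n)$. Then
\[
V=\Bic(S_n)\rtimes\langle(1\,2)\rangle\qquad\text{and}\qquad \Bic(S_n)=V'=V''.
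\]
In particular, $\U(\ZZ S_n)$ is generated by the trivial and the bicyclic units, and $V/V'\cong C_2$.
\end{maintheorem}

It was previously known, by work of Olivieri and del R\'io \cite{OdR03}, that $\Bic(S_n)$ contains non-trivial torsion elements.

Both theorems come from relative statements. For a normal subgroup $N$ of $G$, let $I_N$ be the kernel of $\ZZ G\to\ZZ[G/N]$, and put
\[
V_N=\V(\ZZ G)\cap(1+I_N),\qquad \Bic(G,N)=\langle\, b(g,h)\mid g\in G,\ h\in N\,\rangle\leqslant V_N .
\]

\begin{maintheorem}\label{theo:K1}
Let $N$ be a perfect normal subgroup of a finite group $G$. Assume that every simple component of $\QQ G$ in which $N$ has non-trivial image is of the form $\M_n(D)$, with $D$ a division algebra and $n\geqslant 3$. Then $V_N'$ is perfect, and the natural map $V_N/V_N'\to K_1(\ZZ G,I_N)$ is an isomorphism.
\end{maintheorem}

The assumption on the components holds whenever no quotient of $N$ has a center of even order (Remark~\ref{rem:components}).

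\begin{maintheorem}\label{theo:bic}
Let $N$ be a normal subgroup of a finite group $G$. Assume that for every maximal normal subgroup $M$ of $N$ there is a subgroup $C_2\times C_2$ of $N$ meeting $M$ trivially. Then the assumptions of Theorem~\ref{theo:K1} hold, and $\Bic(G,N)=V_N'$.
\end{maintheorem}

The proofs rest on the fact that $I_N$ is an idempotent ideal when $N$ is perfect. Its image in a finite quotient $R$ of $\ZZ G$ is then generated by idempotents, so elementary matrices become available in $R$. It is not enough to generate these, because a subgroup of finite index need not contain a congruence subgroup. We therefore work in a central extension of the stable elementary group of $R$. We show that the relevant part of its kernel is already reached in size one, and then that it is reached by bicyclic units.

The reduction to congruence subgroups and central extensions over finite rings follows Bass, Milnor and Serre \cite{BMS67} and Oliver \cite{Oli88}. Proposition~\ref{prop:descent} adapts surjective stability for $K_2$ of semilocal rings \cite{Ste73}, and its proof is modelled on Tavgen's rank reduction \cite{Tav90}. Steinberg groups attached to families of idempotents have been studied by Voronetsky \cite{Vor21}.

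The article is organized as follows. Section~\ref{sec:prelim} collects the results we quote and two consequences for orders. Section~\ref{sec:roots} contains the work over finite rings. Theorem~\ref{theo:K1} is proved in Section~\ref{sec:ab}, and Theorem~\ref{theo:bic} in Section~\ref{sec:bic}. In Section~\ref{sec:explicit} we deduce Theorems~\ref{theo:simple} and~\ref{theo:Sn} and treat the alternating groups. Section~\ref{sec:rems} discusses the hypotheses.

\section{Preliminaries}\label{sec:prelim}

We write $[x,y]=xyx^{-1}y^{-1}$. Let $\fa$ be an ideal of a ring $\Lambda$. The group generated by the elementary matrices $E_{ij}(a)$ in $\GL_n(\Lambda)$ is $\E_n(\Lambda)$, and the normal closure in it of those with $a\in\fa$ is $\E_n(\Lambda,\fa)$. The kernel of $\GL_n(\Lambda)\to\GL_n(\Lambda/\fa)$ is $\GL_n(\Lambda,\fa)$. We omit $n$ for the unions over all $n$; in particular $\U(\Lambda)=\GL_1(\Lambda)$ is a subgroup of $\GL(\Lambda)$. By definition $K_1(\Lambda,\fa)=\GL(\Lambda,\fa)/\E(\Lambda,\fa)$. An order is a $\ZZ$-order in a finite-dimensional semisimple $\QQ$-algebra.

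We use the following known results.
\begin{enumerate}
\item[(K1)] $[\GL(\Lambda),\GL(\Lambda,\fa)]=\E(\Lambda,\fa)$, and $\operatorname{diag}(\gamma,\gamma^{-1})\in\E_{2n}(\Lambda)$ for $\gamma\in\GL_n(\Lambda)$ \cite[Chapter V]{Bas68}. Hence $\E(\M_n(\Lambda),\M_n(\fa))=\E(\Lambda,\fa)$ under the identification by blocks.
\item[(K2)] If $\Lambda$ is semilocal, then $\GL(\Lambda,\fa)=\GL_1(\Lambda,\fa)\E(\Lambda,\fa)$ \cite[Chapter V]{Bas68}.
\item[(K3)] If $\Lambda$ is an order and $n\geqslant3$, then $\GL_n(\Lambda,\fa)\to K_1(\Lambda,\fa)$ is surjective with kernel $\E_n(\Lambda,\fa)$ \cite{Bas68,Vas69}.
\item[(K4)] If $n\geqslant3$ and $k\in\ZZ$, then $\E_n(\Lambda,k^2\Lambda)$ is contained in the group generated by the $E_{ij}(a)$ with $a\in k\Lambda$ \cite{Tit76,Vas86}.
\item[(K5)] (Strong approximation.) Let $B$ be a product of algebras $\M_n(D)$, with $n\geqslant2$ and $D$ a finite-dimensional rational division algebra. The group of elements of reduced norm $1$ in $B$ is dense in the corresponding group over the finite adeles \cite[Theorem 7.12]{PR94}.
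\end{enumerate}

For the rest of this section $A$ is an order in
\begin{equation}\label{eq:B}
B\cong\prod_i\M_{n_i}(D_i),\qquad D_i\text{ division algebras},\quad n_i\geqslant3 .
\end{equation}
Given such an isomorphism and orders $O_i$ in $D_i$, put $\cO=\prod_i\M_{n_i}(O_i)$. Each of $A$ and $\cO$ contains a non-zero integer multiple of the other. All matrix groups over these rings are regarded as subgroups of $\GL(B)$.

\begin{definition}
A subgroup $X$ of $\U(A)$ is \emph{large} if, for some isomorphism \eqref{eq:B}, some orders $O_i$ and some $k\geqslant1$, it contains the matrices $E_{jl}(a)$ of the $i$-th factor for all $i$, all $j\neq l$ and all $a\in kO_i$.
\end{definition}

If $\fa$ is an ideal of finite index in $A$, then $\GL_1(A,\fa)$ is large. As $n_i\geqslant3$, the commutator subgroup of a large group is large.

\begin{lemma}\label{lem:level}
If $X$ is large, then $\U(A)\cap\E(A,mA)\leqslant X$ for some $m\geqslant1$, and hence for all multiples of $m$.
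\end{lemma}

\begin{proof}
Take $\cO$ and $k$ as in the definition. Choose $m_0\geqslant1$ with $m_0A\subseteq k^2\cO$ and put $m=m_0^2$. By (K4), $\E(A,mA)\leqslant\E(\cO,k^2\cO)$. By (K1) and (K3), the latter group meets $\U(B)$ in $\prod_i\E_{n_i}(O_i,k^2O_i)$. This lies in $X$ by (K4).
\end{proof}

The next lemma is close to the results of \cite{MOV83}.

\begin{lemma}\label{lem:onto}
If $\fa$ is an ideal of finite index in $A$, then $\GL(A,\fa)=\GL_1(A,\fa)\E(A,\fa)$.
\end{lemma}

\begin{proof}
Choose $k,m\geqslant1$ with $k\cO\subseteq\fa$ and $mA\subseteq k^2\cO$. By (K3) and (K4),
\[
\GL(A,mA)\leqslant\GL(\cO,k^2\cO)=\GL_1(\cO,k^2\cO)\E(\cO,k^2\cO)\leqslant\GL_1(A,\fa)\E(A,\fa).
\]
Let $\gamma\in\GL(A,\fa)$, and denote $p$-adic completion by a subscript $p$. By (K2), $\gamma\in\beta\E(B)$ for some $\beta\in\U(B)$, and for each prime $p$ we have $\gamma\in\gamma_p\E(A_p,\fa_p)$ for some $\gamma_p\in\GL_1(A_p,\fa_p)$. The finite adele $(\beta^{-1}\gamma_p)_p$ has reduced norm $1$. By (K5) there is $u\in\U(B)$ with $u\in\gamma_p\GL_1(A_p,mA_p)$ for all $p$. Then $u\in\GL_1(A,\fa)$. Modulo $m$, the matrix $u^{-1}\gamma$ lies in $\E(A/mA,\fa/mA)$, which is the image of $\E(A,\fa)$. So $\gamma\in u\GL(A,mA)\E(A,\fa)$.
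\end{proof}

\section{Root elements over finite rings}\label{sec:roots}

In this section $R$ is a finite ring and $\pi\colon\Sigma\to\E(R)$ is a central extension. Let $\cM$ be the non-unital ring of infinite matrices over $R$ with finitely many non-zero entries, so that $\GL(R)\subseteq1+\cM$. We identify $R$ with the upper left corner of $\cM$ and write $1_R$ for its identity. For idempotents, $e\leqslant e'$ means $ee'=e'e=e$. They are \emph{equivalent} if $e=uv$ and $e'=vu$ for some $u\in e\cM e'$ and $v\in e'\cM e$.

\subsection{Lifting elementary matrices}
We first record a coordinate-free form of the Steinberg relations.

\begin{lemma}\label{lem:roots}
For orthogonal idempotents $e,f\in\cM$ and $a\in e\cM f$ there are elements $x_{e,f}(a)\in\pi^{-1}(1+a)$ with the following properties.
\begin{enumerate}
\item[(a)] $x_{e,f}(a+b)=x_{e,f}(a)x_{e,f}(b)$.
\item[(b)] If $e_1,\dots,e_r$ are pairwise orthogonal and $x_{ij}=x_{e_i,e_j}$, then $[x_{ij}(a),x_{jk}(b)]=x_{ik}(ab)$ for distinct $i,j,k$, and $[x_{ij}(a),x_{kl}(b)]=1$ for $j\neq k$ and $i\neq l$.
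\item[(c)] If $s\in\Sigma$ and $\gamma=\pi(s)$, then $s\,x_{e,f}(a)s^{-1}=x_{\gamma e\gamma^{-1},\gamma f\gamma^{-1}}(\gamma a\gamma^{-1})$.
\item[(d)] If $e\leqslant e'$ and $f\leqslant f'$, with $e',f'$ orthogonal, then $x_{e,f}(a)=x_{e',f'}(a)$.
\item[(e)] If $e,e'\in R$ are idempotents with $eR=e'R$, then $x_{e,1_R-e}=x_{e',1_R-e'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_r$ be orthogonal idempotents in $\M_n(R)$, and divide matrices into blocks of size $n$. Consider the automorphism of $(R^n)^r$ that interchanges, for each $i\geqslant2$, the summands $e_iR^n$ of the first and the $i$-th copy of $R^n$. For $i\neq j$ and $a\in e_i\cM e_j$, it conjugates $1+a$ to the block matrix $E_{ij}(a)$. By (K1) an element of $\E(R)$ does the same. The Steinberg group of $\M_n(R)$ is the universal central extension of $\E(\M_n(R))=\E(R)$ \cite[\S5]{Mil71}, so it maps to $\Sigma$. Therefore, for each fixed family $e_1,\dots,e_r$, the matrices $1+a$ have lifts satisfying (a) and (b). Call such a system of lifts admissible.

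Given $e$ and $f$, choose an idempotent $d$ orthogonal to both, and $u\in e\cM d$, $v\in d\cM e$ with $uv=e$. Define $x_{e,f}(a)$ to be the commutator of arbitrary lifts of $1+u$ and $1+va$. It equals the lift of $1+a$ in any admissible system for a family containing $e,f,d$. Hence two choices of $(d,u,v)$ with orthogonal idempotents $d$ give the same element, and any two choices can be compared with a third in this way. So $x_{e,f}(a)$ is well defined, and (c) follows. To obtain (a) and (b), add a sufficiently large $d$ to the family.

For (d), choose $(d,u,v)$ for $e',f'$, and use $(d,eu,ve)$ for $e,f$. We have $1+u=(1+eu)(1+(e'-e)u)$. Since $(e'-e)uva=0$, lifts of the second factor commute with lifts of $1+va$ by (b). This gives (d).

In (e) we have $e'=e+c=(1-c)e(1+c)$ with $c\in eR(1_R-e)$. By (a), conjugation by $x_{e,1_R-e}(-c)$ fixes $x_{e,1_R-e}(a)$. By (c), it sends this element to $x_{e',1_R-e'}(a)$.
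\end{proof}

In view of (d), we write $x(a)$ when the idempotents are clear from the context. We also need one step of Gaussian elimination.

\begin{lemma}\label{lem:gauss}
Let $f,q\in\cM$ be orthogonal idempotents with $q$ primitive, and let $\gamma\in1+(f+q)\cM(f+q)$ be invertible. Then $\gamma=(1+a)\delta(1+b)(1+a')$ with $a,a'\in f\cM q$, $b\in q\cM f$ and $\delta\in1+f\cM f+q\cM q$.
\end{lemma}

\begin{proof}
The ring $q\cM q$ is local, and $q=(q\gamma f)(f\gamma^{-1}q)+(q\gamma q)(q\gamma^{-1}q)$. So for $c=0$ or for $c=f\gamma^{-1}q$, the entry $q\gamma(1+c)q$ is a unit of $q\cM q$. Use it to clear the two off-diagonal entries of $\gamma(1+c)$.
\end{proof}

\subsection{Idempotent ideals}
Fix an ideal $J$ of $R$ with $J^2=J$, and let $\cJ\subseteq\cM$ consist of the matrices with entries in $J$. A primitive idempotent of $\cM$ is \emph{inner} if it lies in $\cJ$. A \emph{frame} of an idempotent $\eps$ is a set of orthogonal primitive idempotents with sum $\eps$. By the Krull--Schmidt theorem, any two frames of $\eps$ are conjugate under the units of $\eps\cM\eps$. If $\eps\geqslant1_R$, every primitive idempotent of $\cM$ is equivalent to a member of any given frame of $\eps$.

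The ideal $\cJ$ is generated by the inner idempotents, and hence by one from each equivalence class. Indeed, let $J_0$ be the ideal of $R$ generated by the inner members of a frame of $1_R$. An idempotent in $J+\rad R$ lies in $J$, so $J\subseteq J_0+\rad R$. Thus $J=J^k\subseteq J_0$ for large $k$.

For an idempotent $\eps\geqslant1_R$, define
\[
\Sigma(\eps)=\langle\, x_{e,f}(a)\mid e,f\leqslant\eps\text{ orthogonal},\ a\in e\cJ f\,\rangle .
\]
By Lemma~\ref{lem:roots}(c), it is normalized by every element of $\Sigma$ whose image commutes with $\eps$.

\begin{lemma}\label{lem:frame}
Let $e_1,\dots,e_r$ be a frame of $\eps\geqslant 1_R$. Then $\Sigma(\eps)$ is generated by the $x_{ij}(a)$ for which $e_i$ or $e_j$ is inner and $a\in e_i\cM e_j$.
\end{lemma}

\begin{proof}
Let $\Sigma_0$ be the group they generate. If neither $e_i$ nor $e_j$ is inner, then $e_i\cJ e_j$ is the sum of the groups $e_i\cM e_k\cM e_j$ with $e_k$ inner. Taking commutators, we see that $\Sigma_0$ contains $x_{ij}(e_i\cJ e_j)$ for all $i\neq j$.

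Every $x_{ij}(c)$ with $c\in e_i\cM e_j$ normalizes $\Sigma_0$. This is clear if $e_i$ or $e_j$ is inner. Otherwise no generator of $\Sigma_0$ has the indices $(j,i)$, and Lemma~\ref{lem:roots}(b) applies. By Lemma~\ref{lem:gauss} and induction, every invertible element of $1+\eps\cM\eps$ is a product of images of such elements $x_{ij}(c)$ and a matrix commuting with all the $e_i$. Hence $\Sigma_0$ is the same for all frames of $\eps$. Any two orthogonal idempotents below $\eps$ are sums of members of one frame, so $\Sigma_0=\Sigma(\eps)$.
\end{proof}

Each equivalence class of primitive idempotents $e$ corresponds to a simple quotient $\M_n(F)$ of $R$. Here $n$ is the number of members of the class in a frame of $1_R$, and $F$ is the residue field of $e\cM e$. The class is inner exactly when $J$ has non-zero image in this quotient. From now on we assume:
\begin{equation}\label{eq:NS}
\text{for each inner class the group }\GL_n(F)\text{ is not solvable.}
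\end{equation}
Equivalently, $n\geqslant2$, and $|F|\geqslant4$ if $n=2$.

\begin{lemma}\label{lem:perfect}
The group $\Sigma(1_R)$ is perfect.
\end{lemma}

\begin{proof}
Consider a generator $x_{ij}(a)$ from Lemma~\ref{lem:frame}. If one of $e_i,e_j$ is inner and equivalent to a third member $e_k$ of the frame, then $a$ factors through $e_k$, and $x_{ij}(a)$ is a commutator in $\Sigma(1_R)$. By \eqref{eq:NS}, in the remaining case $e_i$ and $e_j$ are the only two members of an inner class. Then $(e_i+e_j)R(e_i+e_j)\cong\M_2(T)$, where $T$ is local and has at least $4$ residue classes.

Let $Y$ be the additive group of those $r\in T$ for which $x_{ij}(r)\in\Sigma(1_R)'$. The group $\E_2(T)$ contains $\operatorname{diag}(u,u^{-1})$ for $u\in\U(T)$, and therefore $\operatorname{diag}(c,1)$ for $c\in\U(T)'$. Conjugating by lifts of these matrices in $\Sigma(1_R)$ shows that $Y$ contains $uru-r$ and $(c-1)r$ for all $r\in T$. As $T$ is additively generated by its units, $\sum_c(c-1)T$ is a two-sided ideal with commutative quotient. Modulo this ideal, $uru-r=(u^2-1)r$. We can choose $u$ so that $u^2-1$ is a unit, and so $Y=T$.
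\end{proof}

The following is the main result of this section. It applies in particular to the elements of $\Sigma(\eps)\cap\ker\pi$.

\begin{proposition}\label{prop:descent}
If $s\in\Sigma(\eps)$ for some $\eps\geqslant1_R$, and $\pi(s)\in\GL_1(R)$, then $s\in\Sigma(1_R)$.
\end{proposition}

\begin{proof}
By induction it suffices to prove the following. Let $\eps\geqslant1_R$, let $q$ be a primitive idempotent orthogonal to $\eps$, and let $s\in\Sigma(\eps+q)$ satisfy $\pi(s)\in1+\eps\cM\eps$. Then $s\in\Sigma(\eps)$.

Fix a frame of $\eps$ and a member $q_0$ of it which is equivalent to $q$. Let $f$ be the sum of the inner members other than $q_0$, and put $f'=\eps-f$. Every inner class occurs at least twice in the frame, so $\cJ=\cM f\cM$. Define subgroups of $\Sigma$ by
\begin{align*}
P^+&=x(\eps\cJ q), & L^+&=x(f\cM q), & W^+&=x(f'\cJ(f+q)),\\
P^-&=x(q\cJ\eps), & L^-&=x(q\cM f), & W^-&=x((f+q)\cJ f').
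\end{align*}
Let $L=\langle L^+,L^-\rangle$, and let $L_0$ be the subgroup of elements of $L$ whose image commutes with $q$. By Lemma~\ref{lem:roots}(c), the group $L$ normalizes $W^\pm$, the group $\Sigma(\eps)$ normalizes $P^\pm$, and $L_0$ normalizes $L^\pm$, $P^\pm$ and $\Sigma(\eps)$. By Lemma~\ref{lem:gauss},
\[
L=L^+L^-L^+L_0 .
\]
Since $f'\cJ q=f'\cM f\cM q$ and $q\cJ f'=q\cM f\cM f'$, the groups $P^\pm$ lie in $\langle\Sigma(\eps),L\rangle$. By Lemma~\ref{lem:frame}, this group is $\Sigma(\eps+q)$.

We claim that $\Sigma(\eps+q)$ is contained in the set
\[
\Omega=P^+P^-P^+\,\Sigma(\eps)L_0 .
\]
This set contains $1$ and is stable under left multiplication by $\Sigma(\eps)$. It remains to consider $L$. We have $P^\pm\subseteq W^\pm L^\pm\subseteq P^\pm\Sigma(\eps)$, and hence
\[
L\,P^+P^-P^+\subseteq W^+W^-W^+L=(W^+L^+)(W^-L^-)(W^+L^+)L_0\subseteq\Omega .
\]
As $\Sigma(\eps)L_0$ is a group, $L\Omega\subseteq\Omega$. This proves the claim.

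Write $s=x(a)x(b)x(a')s_0\,l$ with $a,a'\in\eps\cJ q$, $b\in q\cJ\eps$, $s_0\in\Sigma(\eps)$ and $l\in L_0$. The images of $s$, $s_0$ and $l$ commute with $q$. Hence so does $(1+a)(1+b)(1+a')$, whose off-diagonal blocks are $b$ and $a+a'+aba'$. Thus $b=0$ and $a'=-a$, and $s=s_0l$. It follows that $\pi(l)\in1+f\cM f$.

Choose $u\in q_0\cM q$ and $v\in q\cM q_0$ with $uv=q_0$ and $vu=q$, and put $w=x(u)x(-v)x(u)$. Conjugation by $\pi(w)$ fixes $f$ and takes $q$ to $q_0$, so $wLw^{-1}\leqslant\Sigma(\eps)$. On the other hand, $\pi(l)$ commutes with $q$, $q_0$, $u$ and $v$, so $l$ commutes with $w$ by Lemma~\ref{lem:roots}(c). Therefore $l=wlw^{-1}\in\Sigma(\eps)$, and $s\in\Sigma(\eps)$.
\end{proof}

\section{Abelianization and $K_1$}\label{sec:ab}

Theorem~\ref{theo:K1} is a case of the following statement on orders.

\begin{theorem}\label{theo:orders}
Let $A$ be an order in an algebra of the form \eqref{eq:B}, and let $I=I^2$ be an ideal of finite index in $A$. Assume that $\U(A/\mathfrak m)$ is non-solvable for every maximal two-sided ideal $\mathfrak m$ not containing $I$. Put $U=\GL_1(A,I)$. Then $U\to K_1(A,I)$ is surjective, and its kernel $\cK=\U(A)\cap\E(A,I)$ satisfies $\cK=U'=U''$.
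\end{theorem}

We keep these assumptions until the end of the proof. For $m\geqslant1$ with $mA\subseteq I$, put
\begin{equation}\label{eq:setup}
R=A/mA,\qquad J=I/mA,\qquad \Sigma=\E(A)/\E(A,mA).
\end{equation}
By (K1), $\Sigma$ is a central extension of $\E(R)$. Moreover $J^2=J$, and \eqref{eq:NS} holds. So Section~\ref{sec:roots} applies, and it yields a criterion for generating $\cK$.

\begin{lemma}\label{lem:criterion}
Let $X\leqslant\cK$ be large. Assume that, for each $m$ as above, the image of $X$ in $\Sigma$ contains $\Sigma(1_R)$. Then $X=\cK$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:level}, we can choose $m$ so that $\U(A)\cap\E(A,mA)\leqslant X$. For $a\in I$, the image of $E_{ij}(a)=[E_{ik}(1),E_{kj}(a)]$ in $\Sigma$ is of the form $x_{e,f}(c)$ with $c\in\cJ$. So are all its conjugates. Hence the image of an element of $\E(A,I)$ lies in $\Sigma(\eps)$ for some $\eps$. By Proposition~\ref{prop:descent}, the image of $\cK$ lies in $\Sigma(1_R)$. Thus $\cK\leqslant X\cdot(\U(A)\cap\E(A,mA))=X$.
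\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:orders}]
Surjectivity is Lemma~\ref{lem:onto}, and $U'\leqslant\cK$ by (K1). We apply Lemma~\ref{lem:criterion} to the large group $U''$.

Let $s=x_{e,f}(a)$ be a generator of $\Sigma(1_R)$, represented by $\gamma\in\E(A)$. The idempotents $e,f$ lift to orthogonal idempotents of $\prod_{p\mid m}A_p$. So $1+a$ lifts to a unipotent element of this ring, which has reduced norm $1$. By (K5), $1+a$ is the image of some $u_0\in\U(A)$. By Lemma~\ref{lem:onto},
\[
u_0^{-1}\gamma\in\GL(A,mA)=\GL_1(A,mA)\E(A,mA).
\]
So $s$ is represented by an element of $\U(A)\cap\E(A)$ that is congruent to $1+a$ modulo $m$, and therefore lies in $U$. Thus the image of $U\cap\E(A)$ in $\Sigma$ contains $\Sigma(1_R)$. By Lemma~\ref{lem:perfect}, so does the image of $U''$. Hence $U''=\cK$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:K1}]
We may assume $N\neq1$. Let $B=\QQ I_N$ be the sum of the simple components of $\QQ G$ in which $N$ has non-trivial image, and let $A$ be the projection of $\ZZ G$ to $B$. Then $I=I_N$ is an ideal of finite index in $A$. The projection identifies $\GL_n(\ZZ G,I)$ with $\GL_n(A,I)$. As $\E(\ZZ G)\to\E(A)$ is surjective, it also identifies $\E(\ZZ G,I)$ with $\E(A,I)$. So $V_N=\GL_1(A,I)$ and $K_1(\ZZ G,I)=K_1(A,I)$.

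Let $\omega$ be the augmentation ideal of $\ZZ N$. Then $\omega/\omega^2\cong N/N'$ is trivial and $I=\omega\ZZ G$, so $I^2=I$. If a maximal ideal $\mathfrak m$ of $A$ does not contain $I$, then the image of $N$ in $\U(A/\mathfrak m)$ is a non-trivial perfect group. Hence Theorem~\ref{theo:orders} applies.
\end{proof}

\section{Bicyclic units}\label{sec:bic}

Throughout this section $G$ and $N\neq1$ satisfy the assumption of Theorem~\ref{theo:bic}. Every simple quotient of $N$ contains $C_2\times C_2$, so $N$ is perfect. Modules are left modules.

\subsection{Pairs of involutions}

\begin{lemma}\label{lem:inv}
Let $S$ be a simple module for $G$ over a prime field of characteristic $p\geqslant0$, on which $N$ acts non-trivially.
\begin{enumerate}
\item If $p\neq2$, there are commuting involutions $t,t'\in N$ such that $(1-t)(1+t')S\neq0$ and $(1-t')(1+t)S\neq0$, and at least three characters of $\langle t,t'\rangle$ occur in $S$.
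\item If $p=2$, there are involutions $t,t'\in N$ such that $tt'$ has odd order and acts non-trivially on $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements of $N$ acting as $\pm1$ form a proper normal subgroup of $N$, since $N$ is perfect. By assumption there is a four-group $Q\leqslant N$ meeting it trivially.

Let $p\neq2$. Any two characters of $Q$ agree on some involution, and no involution of $Q$ acts as $\pm1$. So at least three characters occur in $S$. Two of them are non-trivial, and we take for $t,t'$ the basis of $Q$ dual to these two.

Let $p=2$ and let $t\in Q$ be an involution. The image of $G$ in $\GL(S)$ has no non-trivial normal $2$-subgroup. By the Baer--Suzuki theorem, there is a $G$-conjugate $t_1$ of $t$ such that the image of $tt_1$ is not a $2$-element. The $2'$-part $h$ of $tt_1$ acts non-trivially on $S$ and is inverted by $t$. Put $t'=th$.
\end{proof}

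By part (1) with $p=0$, each component $\M_n(D)$ of $\QQ G$ in which $N$ has non-trivial image contains three non-zero orthogonal idempotents. So $n\geqslant3$, and the assumptions of Theorem~\ref{theo:K1} hold. We use $A$, $B$, $I$ and $\cK=V_N'$ as in its proof, and put $X=\Bic(G,N)$.

The group $X$ is normalized by $G$. For $h\in N$ and $r=\sum r_gg\in\ZZ G$, it contains
\begin{equation}\label{eq:comm}
\prod_{g\in G}b(g,h)^{r_g}=1+(1-h)r\widetilde h=\big[E_{12}((1-h)r),\,E_{21}(\widetilde h)\big].
\end{equation}
Both equalities follow from $\widetilde h(1-h)=0$. The second shows that $X\leqslant\cK$. It remains to check the two conditions of Lemma~\ref{lem:criterion}.

\subsection{Elementary matrices in the simple components}
The first condition is of the kind established in \cite{RS91a,JL93}. We include a proof because we use only one type of bicyclic unit.

\begin{lemma}\label{lem:large}
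The group $X$ is large.
\end{lemma}

\begin{proof}
Let $C\cong\M_n(D)$ be a simple component of $B$, with simple module $S\cong D^n$. Say that a $\QQ$-subspace $Y\subseteq C$ with $Y^2=0$ is \emph{covered} if $1+Y_0\subseteq X$ for some full lattice $Y_0$ in $Y$. By \eqref{eq:comm}, every subspace of $(1-h)C\widetilde h$ is covered, for each $h\in N$.

Take $t,t'$ from Lemma~\ref{lem:inv}(1) and put $h=tt'$. Let $\eps$ and $\eps'$ be the images in $C$ of $\frac14(1-t)(1+t')$ and $\frac14(1-t')(1+t)$. These are non-zero orthogonal idempotents, and
\[
\eps C(1-\eps)=\eps C\eps'+\eps C(1+h).
\]
The first summand lies in $(1-t)C\widetilde t$ and the second in $(1-h)C\widetilde h$. So $\eps C(1-\eps)$ is covered, and likewise $\eps'C(1-\eps')$.

Choose primitive idempotents $e\leqslant\eps$ and $e'\leqslant\eps'$. For $a\in eCe'$ and $b\in e'C(\eps-e)$ we have $[1+a,1+b]=1+ab$. Hence $eC(\eps-e)$ is covered, and so is
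\[
eC(1-e)=\{a\in C\mid aS\subseteq\ell,\ a\ell=0\},\qquad\text{where }\ell=eS .
\]
The same holds with the $D$-line $\ell$ replaced by $g\ell$, for any $g\in G$. As $S$ is simple, it is the direct sum of $n$ such lines. In a basis taken from these lines, each off-diagonal matrix position is covered.
\end{proof}

\subsection{Root elements from bicyclic units}

\begin{proposition}\label{prop:local}
In the notation \eqref{eq:setup}, the image $\overline X$ of $X$ in $\Sigma$ contains $\Sigma(1_R)$.
\end{proposition}

\begin{proof}
For an idempotent $e\in R$ write $x_e=x_{e,1_R-e}$. Call $e$ \emph{good} if $x_e(a)\in\overline X$ for all $a\in eR(1_R-e)$. By Lemma~\ref{lem:roots}(e), this depends only on $eR$. By Lemma~\ref{lem:roots}(c), it is preserved under conjugation by $\pi(\overline X)$. It is also preserved under conjugation by $g\in G$, because $\operatorname{diag}(g,g^{-1})\in\E(A)$ normalizes $X$.

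We first translate \eqref{eq:comm}:
\begin{equation}\label{eq:rootinX}
\text{if $h\in N$ and $e\in(1-h)R$ is idempotent, then }x_e(eR\widetilde h)\subseteq\overline X .
\end{equation}
Indeed, any $a\in eR$ is the image of $(1-h)r$ for some $r\in\ZZ G$, and $\widetilde h\in R(1_R-e)$. Apply Lemma~\ref{lem:roots}(b) to $e$, $1_R-e$ and the second diagonal matrix unit. It shows that the commutator of any lifts of $E_{12}(a)$ and $E_{21}(\widetilde h)$ is $x_e(a\widetilde h)$. So this element is the image of \eqref{eq:comm}.

\smallskip
\emph{Step 1. Every inner class contains a good idempotent of $R$.}
Let $S$ be the simple $R$-module belonging to the class, and let $p$ be its characteristic. As $JS\neq0$, the group $N$ acts non-trivially on $S$. Take $t,t'$ from Lemma~\ref{lem:inv}. In both cases $h=tt'$ has order prime to $p$. We work in the $p$-primary factor of $R$, with identity $1_p$. It contains the idempotents $e_h=\widetilde h/|\langle h\rangle|$ and $f=1_p-e_h$, which commute with $t$ and $t'$.

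The element
\[
z=(1-t)(1+t')+(1-t')(1+t)=(1-h)(1-h^{-1})
\]
also commutes with $t$ and $t'$. In the commutative ring generated by $1_ph$, the idempotent $f$ is a multiple of $1-h$. So $zf$ has an inverse $y$ in $fRf$, and $y$ commutes with $t$ and $t'$. Put
\[
\eps=y(1-t)(1+t'),\qquad \eps'=y(1-t')(1+t).
\]
Then $\eps\eps'=\eps'\eps=0$ and $\eps+\eps'=f$, so these are orthogonal idempotents. We have
\[
\eps R(1_R-\eps)=\eps R\eps'+\eps Re_h\subseteq\eps R\widetilde t+\eps R\widetilde h,\qquad \eps\in(1-t)R\cap(1-h)R .
\]
By \eqref{eq:rootinX}, $\eps$ is good. By symmetry, so is $\eps'$.

Both act non-trivially on $S$. For odd $p$ this is Lemma~\ref{lem:inv}(1), since they act as $\frac14(1-t)(1+t')$ and $\frac14(1-t')(1+t)$. For $p=2$ we have $fS\neq0$. As $h$ has odd order, conjugation by some element of the dihedral group $\langle t,t'\rangle$ interchanges $t$ and $t'$, and hence $\eps$ and $\eps'$.

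Thus there are primitive idempotents $e\leqslant\eps$ and $e'\leqslant\eps'$ in the given class. Write $e=uv$ with $u\in eRe'$ and $v\in e'Re$. If $a\in eR(1_R-\eps)$, then $x(a)\in\overline X$ because $\eps$ is good. If $a\in eR(\eps-e)$, then $x(a)=[x(u),x(va)]\in\overline X$ because $\eps$ and $\eps'$ are good. So $e$ is good.

\smallskip
\emph{Step 2. Every inner idempotent of $R$ is good.}
Keep $e$ and $S$ from Step 1. Write $v\mapsto\overline v$ for the projection $Re\to Re/(\rad R)e\cong S$. We regard $S$ as a vector space over the residue field of $eRe$. It has dimension at least $2$, and $R$ induces all its linear endomorphisms.

If $\overline v\neq0$, then $Rv=Re$ by Nakayama's lemma, so $\varphi v=e$ for some $\varphi\in eR$. Then $v\varphi$ is an idempotent equivalent to $e$, with $v\varphi R=vR$. All idempotents of $R$ equivalent to $e$ arise in this way. Call $v$ good if $\overline v\neq0$ and $v\varphi$ is good. We must show that every $v$ with $\overline v\neq0$ is good.

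Suppose $v$ and $w$ are good and $\overline v,\overline w$ are linearly independent. The map $R\to Re\oplus Re$, $r\mapsto(rv,rw)$, is surjective by Nakayama's lemma. So there is $\psi\in eR$ with $\psi v=e$ and $\psi w=0$. The element $w\psi$ lies in $wR$ and annihilates $wR$. As $w$ is good, $1+w\psi\in\pi(\overline X)$. Hence $(1+w\psi)v=v+w$ is good.

The elements $ge$ with $g\in G$ are good, and they generate the finite additive group $Re$. So any $v$ with $\overline v\neq0$ is a sum $v_1+\dots+v_k$ of good elements. Merging two summands with independent images as long as possible, we may assume that all $\overline{v_i}$ lie on one line. Choose $w=ge$ with $\overline w$ outside this line. Then $w+v_1$, $w+v_1+v_2$, \dots, $w+v$ are good in turn. Since $-w$ is good, so is $v=(w+v)+(-w)$.

\smallskip
\emph{Step 3. Conclusion.}
Consider the generators $x_{ij}(a)$ of $\Sigma(1_R)$ from Lemma~\ref{lem:frame}. Those with $e_i$ inner lie in $\overline X$ by Step 2. Suppose that $e_j$ is inner and $e_i$ is not. By \eqref{eq:NS} there is a third member $e_k$ of the frame equivalent to $e_j$. Then $a=bc$ with $b\in e_iRe_k$ and $c\in e_kRe_j$, and
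\[
x_{ij}(a)=\big(x_{ik}(b)\,x_{kj}(c)\,x_{ik}(b)^{-1}\big)\,x_{kj}(-c).
\]
Both factors lie in $\overline X$, since the inner idempotents $(1+b)e_k(1-b)$ and $e_k$ are good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:bic}]
We have seen that Theorem~\ref{theo:K1} applies and that $X\leqslant\cK=V_N'$. Equality follows from Lemma~\ref{lem:criterion}, Lemma~\ref{lem:large} and Proposition~\ref{prop:local}.
\end{proof}

\section{Explicit unit groups and their abelianizations}\label{sec:explicit}

For split extensions, the relative $K_1$-group can be expressed by Whitehead groups.

\begin{corollary}\label{cor:split}
Let $G=N\rtimes H$, where $G$ and $N$ satisfy the assumptions of Theorem~\ref{theo:K1}. Then
\[
\V(\ZZ G)/\V(\ZZ G)'\cong\ker\big(\Wh(G)\to\Wh(H)\big)\times\V(\ZZ H)/\V(\ZZ H)',
\]
and the first factor is $V_N/V_N'$. In particular, \textup{(W1)} has a positive answer if $G=N$.
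\end{corollary}

\begin{proof}
The ring homomorphism $\ZZ G\to\ZZ H$ splits. Hence $\V(\ZZ G)=V_N\rtimes\V(\ZZ H)$ and $K_1(\ZZ G)=K_1(\ZZ G,I_N)\times K_1(\ZZ H)$. As $N$ is perfect, $\pm G$ and $\pm H$ have the same image in $K_1(\ZZ G)$. So $\Wh(G)=K_1(\ZZ G,I_N)\times\Wh(H)$. By Theorem~\ref{theo:K1}, $V_N/V_N'\cong K_1(\ZZ G,I_N)$, and $\V(\ZZ H)$ acts trivially on this group by (K1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:simple}]
By the theorems of Feit--Thompson, Burnside and Brauer--Suzuki, a Sylow $2$-subgroup of $G$ is neither trivial, nor cyclic, nor generalized quaternion. So $G$ contains $C_2\times C_2$. Apply Theorems~\ref{theo:bic} and~\ref{theo:K1} and Corollary~\ref{cor:split} with $N=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Sn}]
Theorem~\ref{theo:bic} applies to $N=A_n$. Put $H=\langle(1\,2)\rangle$. We have $\V(\ZZ H)=H$, and $\Wh(S_n)$ is trivial by \cite[Chapter 14]{Oli88}. By Corollary~\ref{cor:split}, $V_N=V_N'=\Bic(S_n,A_n)$ and $V=V_N\rtimes H$. All bicyclic units have trivial image in the commutative ring $\ZZ H$, so $\Bic(S_n)=V_N$.
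\end{proof}

Recall that $\Wh(G)\cong\ZZ^r\times SK_1(\ZZ G)$. Here $r$ is the rank of the center of $\V(\ZZ G)$, and $SK_1(\ZZ G)$ is a finite group whose order involves only primes dividing $|G|$ \cite{Oli88}. So for a perfect group $G=N$ as in Theorem~\ref{theo:K1}, the torsion subgroup of $V/V'$ is $SK_1(\ZZ G)$. Question (P) of \cite{BMM21}, which asks whether every prime occurring in the torsion of $V/V'$ divides $|G|$, therefore has a positive answer for these groups.

\begin{example}
Let $G=A_n$ with $n\geqslant5$. By \cite[Chapter 14]{Oli88}, $SK_1(\ZZ A_n)$ has order $3$ if $n\geqslant27$ is a sum of distinct powers $3^{m_i}$ with $\sum m_i$ odd, and it is trivial otherwise. Accordingly $V/V'\cong\ZZ^r\times C_3$ or $V/V'\cong\ZZ^r$. For instance, $V/V'$ has an element of order $3$ when $n=27$, although $G$ is perfect.

By \cite{Fer04}, $r=0$ exactly for $n\in\{7,8,9,12\}$. Hence $\V(\ZZ A_n)$ is generated by its bicyclic units if and only if $n$ is one of these four numbers.
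\end{example}

\begin{example}
Theorem~\ref{theo:bic} applies whenever $N$ is a direct product of non-abelian simple groups, with no restriction on $G/N$. This includes the socle of every almost simple group. It also applies to every perfect group $N$ that splits over each of its maximal normal subgroups. In all these cases $N=N'\leqslant V_N'$, so every element of $N$ lies in the group generated by the bicyclic units.
\end{example}

\section{Remarks}\label{sec:rems}

\begin{remark}\label{rem:components}
Suppose a perfect group $N$ has non-trivial image $\overline N$ in a component $\M_n(D)$ with $n\leqslant2$. If $\overline N$ contains a four-group, then at most two of its characters occur in $D^n$, so $-1\in\overline N$. Otherwise $\overline N$ has generalized quaternion Sylow $2$-subgroups, and by the Brauer--Suzuki theorem it has a quotient with a central involution. So the assumption of Theorem~\ref{theo:K1} can fail only if some quotient of $N$ has a center of even order. It does fail for $G=N=\SL_2(5)$, and we do not decide (W1) in such cases.
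\end{remark}

\begin{remark}
Question (W2) has a negative answer for some perfect groups, so a condition like that of Theorem~\ref{theo:bic} is needed. Let $G=\SL_2(q)$, where $q\geqslant5$ is a power of an odd prime $p$. On the natural module, an element $h\neq1$ either has no fixed vector, or has order $p$ and satisfies $(h-1)^2=0$. In both cases $\widetilde h$ acts as zero. Hence $\Bic(G)$ lies in the kernel of $V\to\GL_2(q)$, whereas $G\leqslant V'$.
\end{remark}

\begin{remark}
Our results give no information for solvable groups. In general, if $N$ is as in Theorem~\ref{theo:K1}, then $V/V_N'$ is a central extension of the image of $V$ in $\V(\ZZ[G/N])$ by $K_1(\ZZ G,I_N)$. When the last term of the derived series of $G$ can be taken for $N$, what remains to be understood about $V/V'$ therefore concerns stable $K$-theory and the units of a solvable quotient. There the abelianization can be larger than $K_1$ predicts: $\Wh(D_8)$ is trivial, but $V/V'\cong C_2^4$ for $G=D_8$ \cite[Section 5]{BMM21}.
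\end{remark}

\begin{thebibliography}{BMM21}

\bibitem[Bas66]{Bas66} H.~Bass, \emph{The Dirichlet unit theorem, induced characters, and Whitehead groups of finite groups}, Topology \textbf{4} (1966), 391--410.

\bibitem[Bas68]{Bas68} H.~Bass, \emph{Algebraic $K$-theory}, Benjamin, New York, 1968.

\bibitem[BMM21]{BMM21} A.~B\"achle, S.~Maheshwary, and L.~Margolis, \emph{Abelianization of the unit group of an integral group ring}, Pacific J. Math. \textbf{312} (2021), 309--334; arXiv:2004.03173.

\bibitem[BMS67]{BMS67} H.~Bass, J.~Milnor, and J.-P.~Serre, \emph{Solution of the congruence subgroup problem for $\SL_n$ $(n\geqslant3)$ and $\operatorname{Sp}_{2n}$ $(n\geqslant2)$}, Publ. Math. IH\'ES \textbf{33} (1967), 59--137.

\bibitem[Fer04]{Fer04} R.~A.~Ferraz, \emph{Simple components and central units in group algebras}, J. Algebra \textbf{279} (2004), 191--203.

\bibitem[JdR16]{JdR16} E.~Jespers and \'A.~del R\'io, \emph{Group ring groups. Vol.~1}, De Gruyter, Berlin, 2016.

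\bibitem[Jes95]{Jes95} E.~Jespers, \emph{Bicyclic units in some integral group rings}, Canad. Math. Bull. \textbf{38} (1995), 80--86.

\bibitem[JJS22]{JJS} G.~Janssens, E.~Jespers, and O.~Schnabel, \emph{Units of twisted group rings and their correlations to classical group rings}, arXiv:2203.17220.

\bibitem[JL93]{JL93} E.~Jespers and G.~Leal, \emph{Generators of large subgroups of the unit group of integral group rings}, Manuscripta Math. \textbf{78} (1993), 303--315.

\bibitem[JP92]{JP92} E.~Jespers and M.~M.~Parmenter, \emph{Bicyclic units in $\ZZ S_3$}, Bull. Soc. Math. Belg. S\'er. B \textbf{44} (1992), 141--146.

\bibitem[Mah20]{Mah} S.~Maheshwary, \emph{The lower central series of the unit group of an integral group ring}, arXiv:2005.12365.

\bibitem[Mil71]{Mil71} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Stud., vol.~72, Princeton Univ. Press, 1971.

\bibitem[MOV83]{MOV83} B.~Magurn, R.~Oliver, and L.~Vaserstein, \emph{Units in Whitehead groups of finite groups}, J. Algebra \textbf{84} (1983), 324--360.

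\bibitem[OdR03]{OdR03} A.~Olivieri and \'A.~del R\'io, \emph{Bicyclic units of $\ZZ S_n$}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1649--1653.

\bibitem[Oli88]{Oli88} R.~Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc. Lecture Note Ser., vol.~132, Cambridge Univ. Press, 1988.

\bibitem[PR94]{PR94} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, Boston, 1994.

\bibitem[RS91a]{RS91a} J.~Ritter and S.~K.~Sehgal, \emph{Construction of units in integral group rings of finite nilpotent groups}, Trans. Amer. Math. Soc. \textbf{324} (1991), 603--621.

\bibitem[RS91b]{RS91b} J.~Ritter and S.~K.~Sehgal, \emph{Construction of units in group rings of monomial and symmetric groups}, J. Algebra \textbf{142} (1991), 511--526.

\bibitem[Seh93]{Seh93} S.~K.~Sehgal, \emph{Units in integral group rings}, Longman, Harlow, 1993.

\bibitem[Ste73]{Ste73} M.~R.~Stein, \emph{Surjective stability in dimension $0$ for $K_2$ and related functors}, Trans. Amer. Math. Soc. \textbf{178} (1973), 165--191.

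\bibitem[Tav90]{Tav90} O.~I.~Tavgen', \emph{Bounded generation of Chevalley groups over rings of algebraic $S$-integers}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{54} (1990), 97--122.

\bibitem[Tit76]{Tit76} J.~Tits, \emph{Syst\`emes g\'en\'erateurs de groupes de congruence}, C. R. Acad. Sci. Paris S\'er. A \textbf{283} (1976), 693--695.

\bibitem[Vas69]{Vas69} L.~N.~Vaserstein, \emph{On the stabilization of the general linear group over a ring}, Math. USSR-Sb. \textbf{8} (1969), 383--400.

\bibitem[Vas86]{Vas86} L.~N.~Vaserstein, \emph{The subnormal structure of general linear groups}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986), 425--431.

\bibitem[Vor21]{Vor21} E.~Voronetsky, \emph{Centrality of $K_2$-functor revisited}, J. Pure Appl. Algebra \textbf{225} (2021), 106547.

\end{thebibliography}

\end{document}
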